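\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ran}{\mathcal R}
\newcommand{\Om}{\mathcal O}
\newcommand{\Dir}{\mathcal D}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A sharp Picard theorem for harmonic maps in the plane}
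\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\let\thefootnote\relax\footnotetext{\emph{Keywords:} Picard theorem,
harmonic map, omitted set, non-separable set, Runge approximation, tube
domain.}}

\begin{abstract}
A compact plane set is non-separable if no straight line splits it without
meeting it. We prove that a nonconstant entire harmonic map which omits a
neighbourhood of such a set omits its convex hull, and we obtain the
corresponding Landau and Great Picard theorems. Conversely, every compact set
which contains the convex hulls of its non-separable subsets is exactly the
omitted set of an entire harmonic map. These results characterize the limits of
ranges of entire harmonic maps, and they contain the Picard-type theorems of
Lewis and Llorente. We also find all possible sets of asymptotic directions of
the range.
\end{abstract}

\section{Introduction and main results}\label{sec:1}

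Picard's Little Theorem, together with the example of the exponential function,
gives the complete list of ranges of nonconstant entire functions: the plane
and the once punctured planes. This paper deals with the same question for
\emph{entire harmonic maps}, that is, maps $f=u+iv:\C\to\C$ with $u$ and $v$
harmonic. We write $\Ran_f=f(\C)$ for the range and $\Om_f=\C\setminus\Ran_f$
for the \emph{omitted set}.

Omitted sets can now be large. The map $x+i(x^2-y^2)$ omits the inside of a
parabola, and the range of $\re e^z+i\re e^{-z}$ is $\{0<uv\le1\}\cup\{0\}$.
Nevertheless, Lewis \cite{L} discovered that harmonic maps retain enough
rigidity to account for Picard's theorem.

\begin{theorem*}[Lewis]
An entire harmonic map with range in
$\{|u^+-v^+|\le C,\ \max(u,v)\ge -C\}$, for some $C>0$, is constant.
\end{theorem*}

If an entire function $g$ omits $0$ and $1$, this applies to
$\log|g|+i\log|g-1|$. Llorente \cite{Ll} found a geometric reason for Lewis'
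theorem. For $\Ran\subset\C$, let $\Dir(\Ran)$ be the set of \emph{asymptotic
directions} of $\Ran$, that is, of limits of $w_n/|w_n|$ with $w_n\in\Ran$ and
$w_n\to\infty$. It is a closed subset of the unit circle $\partial\D$.

\begin{theorem*}[Llorente]
If $f$ is a nonconstant entire harmonic map, then $\Dir(\Ran_f)$ contains two
antipodal points. If moreover $\Dir(\Ran_f)$ lies in a closed half circle, then
$\Ran_f$ is a line.
\end{theorem*}

The question also arises in several complex variables, because harmonic maps
from a disc to a domain $\Omega$ are the real parts of holomorphic discs in the
tube $T_\Omega=\{(z_1,z_2)\in\C^2:\re z_1+i\re z_2\in\Omega\}$. Loeb \cite{Lo}
studied the Kobayashi hyperbolicity of tubes, and ranges of entire harmonic
maps, by Zalcman renormalization. Huckleberry and Isaev \cite{HI} used level
curves to prove that three families of tubes are hyperbolic. Isaev \cite{I}
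showed that the obstructions to hyperbolicity are not always affine.

All these results concern maps which omit an unbounded set. They say nothing
about a map which omits, for instance, three discs. We shall see that the
rigidity behind the theorems of Picard, Lewis and Llorente is already present
in the finite part of the plane, and we shall identify it. Below, $D(z,r)$ is
the open disc of centre $z$ and radius $r$, $\D=D(0,1)$, and $\conv K$ is the
convex hull of $K$.

\begin{defn}\label{def:sat}
A line \emph{separates} a compact set $K\subset\C$ if it is disjoint from $K$
and has points of $K$ on both sides. A nonempty compact set is
\emph{non-separable} if no line separates it. For $A\subset\C$ we put
$$
\widehat A=\bigcup\,\{\conv K:\ K\subset A \text{ is compact and
non-separable}\},
$$
and we say that $A$ is \emph{saturated} if $\widehat A=A$.
\end{defn}

Non-separable families of convex sets have been studied in discrete geometry
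since Goodman--Goodman \cite{GG} and Hadwiger \cite{H}.

\begin{example}
Every continuum is non-separable. Convex sets, countable sets and subsets of a
line are saturated.
\end{example}

\begin{example}\label{ex:three}
Let $A$ be the union of three closed unit discs centred at the vertices of an
equilateral triangle of side $s>2$. A line can pass between one disc and the
other two exactly when the height of the triangle exceeds $2$. So $A$ is
saturated if $s>4/\sqrt3$, and $\widehat A=\conv A$ if $s\le4/\sqrt3$.
\end{example}

Our first result says that if straight lines cannot get into the convex hull of
an obstacle, then neither can entire harmonic maps. Its three parts correspond
to the Little Picard, Landau and Great Picard theorems.

\begin{theorem}\label{thm1}
Let $K\subset\C$ be a non-separable compact set and let $U\supset K$ be open.
\begin{enumerate}[a)]
\item A nonconstant entire harmonic map which omits $U$ omits $\conv K$.
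Consequently, the interior of $\Om_f$ is saturated for every nonconstant entire
harmonic map $f$.
\item There is $C=C(K,U)$ such that $|\nabla f(0)|\le C/R$ for every harmonic
map $f:D(0,R)\to\C\setminus U$ with $f(0)\in\conv K$.
\item Let $f:\{|z|>1\}\to\C\setminus U$ be harmonic. If $f(z_n)\to w\in\conv K$
for some sequence $z_n\to\infty$, then $f(z)\to w$ as $z\to\infty$.
\end{enumerate}
\end{theorem}

For connected $K$, part a) amounts to the convexity of the components of
$\inte\Om_f$, which is a relative of Bochner's tube theorem. The substance lies
in the disconnected case. If $s<4/\sqrt3$ in Example \ref{ex:three}, a
nonconstant entire harmonic map which omits the three discs cannot enter the
open gaps between them. The second result is the converse.

\begin{theorem}\label{thm2}
Let $A\subset\C$ be compact and saturated. Then there is an entire harmonic map
$f$ with $\Om_f=A$. Moreover, if $Y\subset\C$ is a compact set with connected
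complement, every harmonic map from a neighbourhood of $Y$ to $\C\setminus A$
is a uniform limit on $Y$ of entire harmonic maps omitting $A$.
\end{theorem}

The two theorems combine into exact characterizations. We say that sets
$\Ran_n$ \emph{converge} to a closed set $E$ if every point of $E$ is a limit
of points $w_n\in\Ran_n$, and every compact set disjoint from $E$ is disjoint
from $\Ran_n$ for large $n$.

\begin{cor}\label{cor1}
\begin{enumerate}[a)]
\item Let $K\subset\C$ be compact and $w\in\C$. There is a nonconstant entire
harmonic map which omits a neighbourhood of $K$ and takes the value $w$ if and
only if $w\notin\widehat K$.
\item A closed set $E\subset\C$ is a limit of ranges of nonconstant entire
harmonic maps if and only if $\C\setminus E$ is saturated.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor2}
Let $A_1,\dots,A_q$ be pairwise disjoint closed Jordan domains, no three of
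which have a common supporting line. Their union is the omitted set of an
entire harmonic map if and only if every $A_j$ is convex and every union of two
or more of them is separated by some line.
\end{cor}

The condition in Corollary \ref{cor2} means that the convex sets $A_j$, drawn
on a sheet of glass, can be isolated undamaged by successive straight cuts,
each running right across one of the pieces already obtained (compare
\cite{PT}).

Theorem \ref{thm1} implies both parts of Llorente's theorem, and hence the
theorems of Lewis and Picard. Our last result shows that Llorente's two
restrictions on asymptotic directions are the only ones.

\begin{theorem}\label{thm3}
A closed set $\Dir\subset\partial\D$ equals $\Dir(\Ran_f)$ for some nonconstant
entire harmonic map $f$ if and only if it contains a pair of antipodal points
and either reduces to this pair or lies in no closed half circle.
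\end{theorem}

In terms of tubes, Theorem \ref{thm1} b) is a lower bound for the Kobayashi
metric. By \cite[Proposition 4]{Lo}, it shows that $T_\Omega$ is hyperbolic
whenever $\Omega\subset\widehat V$, where $V=\C\setminus\overline\Omega$. Du,
Guo, Wang and Xie \cite{DGWX} recently proved that the complement of the tube
over a compact convex set is an Oka manifold. By Example \ref{ex:three} this
can fail for three disjoint convex tubes, whose complement may have an open
subset met by no nonconstant entire curve.

We point out the limits of these results. Theorem \ref{thm1} concerns the
interior of $\Om_f$, so we do not decide whether borderline sets, such as the
one with $s=4/\sqrt3$ in Example \ref{ex:three}, are exact omitted sets.
Unbounded omitted sets are characterized only in the sense of Corollary
\ref{cor1} b), although Proposition \ref{prop:span} realizes many of them
exactly. Finally, unlike Lewis' theorem, Theorem \ref{thm1} is false for
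harmonic maps $\R^3\to\C$ (Example \ref{ex:R3}).

The proofs in \cite{L,Ll} rescale $f$ on well chosen discs. Here there is no
control of $f$ once it leaves $\conv K$, so we work instead in a component $W$
of the preimage of a polygon. Helly's theorem shows that a long corridor in $W$
between two sides of the polygon would produce a line separating $K$. Therefore
$W$ has to branch at a definite rate, and there is not enough room in the plane
for this to go on indefinitely. For Theorem \ref{thm2} we show that a Runge
property of the target domain survives when a straight bridge is attached to
it.

Section \ref{sec:2} collects the elementary geometry. Section \ref{sec:3}
contains the argument based on Helly's theorem, and section \ref{sec:4} the
branching argument. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are then
proved in sections \ref{sec:5}, \ref{sec:6} and \ref{sec:7}, and the two
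corollaries at the end of section \ref{sec:6}.

\section{Basic facts about non-separable sets}\label{sec:2}

We write $K_\varepsilon=\{w:\dist(w,K)\le\varepsilon\}$. Segments are closed
and may reduce to a point. If a line separates $K$, then it separates every
compact set close enough to $K$ in the Hausdorff metric, and stays at a
definite distance from it. In particular, Hausdorff limits of non-separable
sets are non-separable.

\begin{prop}\label{prop:basic}
\begin{enumerate}[a)]
\item If $K$ is non-separable, so is $K_\varepsilon$.
\item The components of an open saturated set are convex.
\item If $K$ is compact, then $\widehat K$ is compact and saturated, and
$\widehat K=\bigcap_{\varepsilon>0}\widehat{K_\varepsilon}$.
\end{enumerate}
\end{prop}

\begin{proof}
A line separating $K_\varepsilon$ separates $K$, which gives a). For b), join
two points of a component by an arc in it. The convex hull of the arc is
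connected and lies in the open set, hence in the same component.

In c), suppose that $w_n\in\conv S_n$, where $S_n\subset K_{1/n}$ is
non-separable, and that $w_n\to w$. A subsequence of $S_n$ converges to a
non-separable set $S\subset K$ with $w\in\conv S$. This proves the compactness
of $\widehat K$ and the formula. Now let $T\subset\widehat K$ be non-separable.
For $w\in T$ choose a non-separable $S_w\subset K$ with $w\in\conv S_w$, and
let $S$ be the closure of $\bigcup_wS_w$. A line which misses $S$ misses each
$\conv S_w$. So it misses $T$, which must lie on one side of it, and then all
the sets $S_w$ lie on that side. Thus $S$ is non-separable and
$\conv T\subset\conv S\subset\widehat K$.
\end{proof}

The next proposition puts the hypothesis of Theorem \ref{thm1} in the form in
which it will be used.

\begin{prop}\label{prop:polygon}
Let $K$ be non-separable and let $U\supset K$ be open. There is a closed convex
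polygon $P$ with $\conv K\subset\inte P$ such that no segment contained in
$P\setminus U$ meets two different sides of $P$.
\end{prop}

\begin{proof}
Let $K'$ be the union of the closed squares of a grid which meet $K$, the grid
being so fine that $K'\subset U$. Then $K\subset\inte K'$ and $K'$ is
non-separable. Put $P=\conv K'$. Its vertices belong to $K'$. Suppose that
$[a,b]\subset P\setminus U$, with $a$ and $b$ on different sides. Neither point
is a vertex, so $a\ne b$, and the line through $a$ and $b$ meets $P$ exactly in
$[a,b]$ and has vertices of $P$ on both sides. It separates $K'$, a
contradiction.
\end{proof}

For Theorem \ref{thm2} we need to build the complement of a saturated set out
of segments.

\begin{defn}
Let $\Omega\subset\C$ be open and let $X$ be the union of two non-parallel
lines, with $\dist(X,\C\setminus\Omega)>0$. Let $G$ be the smallest set
containing $X$ with the following property: if a segment or closed half-line is
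at positive distance from $\C\setminus\Omega$ and has its endpoints in $G$,
then it is contained in $G$. We say that $\Omega$ is \emph{spanned} by $X$ if
$G=\Omega$.
\end{defn}

\begin{prop}\label{prop:cut}
If $A$ is compact and saturated, then $\C\setminus A$ is spanned by two lines.
\end{prop}

\begin{proof}
We may assume that $A$ lies in the interior of a triangle
$P_0=\{u\ge0,\ v\ge0,\ u+v\le c\}$. Let $X$ be the union of the axes. A point
outside $X\cup\inte P_0$ lies on a side of a square $|u|+|v|=\text{const}$, and
this side misses $A$. So $G\supset\C\setminus\inte P_0$.

Fix $w\in\inte P_0\setminus A$. There is $\varepsilon>0$ such that every
compact $K\subset A$ with $w\in\conv K$ is separated by a line at distance at
least $\varepsilon$ from $K$. Otherwise a Hausdorff limit would give a
non-separable $K\subset A$ with $w\in\conv K\subset A$.

Suppose that $w\notin G$, and that $P_m\ni w$ is a convex polygon with
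$\partial P_m\subset G$. Put $K=A\cap P_m$. Every chord of $P_m$ which misses
$K$ lies in $G$. Hence all lines through $w$ meet $K$, and so $w\in\conv K$.
Cut $P_m$ along a line which separates $K$ and is at distance at least
$\varepsilon$ from it, and let $P_{m+1}$ be the piece containing $w$. Then
$\partial P_{m+1}\subset G$. The other piece contains a point $a_m\in A$ at
distance at least $2\varepsilon$ from $A\cap P_{m+1}$. Continuing, we obtain
infinitely many points of $A$ at mutual distances at least $2\varepsilon$,
which is impossible.
\end{proof}

\section{The strip lemma}\label{sec:3}

In this section and the next, $P$ is a closed convex polygon and $E\subset P$
is a compact set such that no segment in $E$ meets two different sides of $P$.
Let $\ell_1,\dots,\ell_q$ be the affine functions which measure, in $P$, the
distances to the lines containing the sides. Then $\delta=\min_j\ell_j$ is the
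distance to $\partial P$ in $P$. For $d>0$ put
$E_j=\{w\in E:\ell_j(w)\le2d\}$. By compactness, for all small $d$,
\begin{equation}\label{nochord}
\text{no segment contained in $E$ meets both $E_j$ and $E_k$ when $j\ne k$.}
\end{equation}
We fix such a $d$. In particular the sets $E_j$ are pairwise disjoint.

Let $\HH$ be the upper half-plane. A harmonic map $F:\HH\to E$ is bounded, so
it is the Poisson integral of its boundary values.

\begin{lemma}\label{lem:strip}
Let $F:\HH\to E$ be harmonic. Suppose that there are $x\in[-\infty,\infty]$ and
indices $j,k$ such that $\ell_j(F)\le d$ a.e.\ on $(-\infty,x)$ and
$\ell_k(F)\le d$ a.e.\ on $(x,\infty)$. Then $\delta(F)\le d$ in $\HH$.
\end{lemma}

\begin{proof}
If $j=k$ or $x=\pm\infty$, this follows from the Poisson formula. We show that
the remaining case contradicts (\ref{nochord}).

By a conformal map we regard $F$ as defined in the strip
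$\Sigma=\{0<\im z<1\}$, with the lower edge corresponding to $(-\infty,x)$.
With $M=\diam P$ we have
$$
\ell_j(F(z))\le d+M\im z,\qquad \ell_k(F(z))\le d+M(1-\im z).
$$
Put $\alpha=\ell_j-2d$ and $\beta=\ell_k-2d$. Since $E_j\cap E_k=\varnothing$,
\begin{equation}\label{maxab}
\max(\alpha,\beta)>0\quad\text{on }E.
\end{equation}
So for some $\eta\in(0,1/2)$ we have $\alpha(F)<0<\beta(F)$ when $\im z<\eta$,
and $\beta(F)<0<\alpha(F)$ when $\im z>1-\eta$. For $0\le s\le1$ define
$$
h_s=(1-s)\,\alpha(F)-s\,\beta(F),\qquad \Gamma_s=\{z\in\Sigma:h_s(z)=0\},\qquad
J_s=\overline{F(\Gamma_s)}\subset E .
$$
The function $h_s$ is bounded and harmonic. It is negative for $\im z<\eta$ and
positive for $\im z>1-\eta$.

\emph{Step 1: each $J_s$ is a segment.} By the Maximum Principle for bounded
harmonic functions, every component of $\{h_s>0\}$ meets $\{\im z>1-\eta\}$. So
$\{h_s>0\}$ is connected, and so is its closure $\{h_s\ge0\}$ in $\Sigma$.
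Likewise $\{h_s\le0\}$ is connected. A simply connected domain is unicoherent:
two connected relatively closed subsets which cover it have connected
intersection. Hence $\Gamma_s$ is connected and nonempty, and $J_s$ is a
segment of the line $(1-s)\alpha=s\beta$. By (\ref{maxab}),
\begin{equation}\label{ratio}
\alpha+\beta>0\quad\text{and}\quad\frac{\alpha}{\alpha+\beta}=s
\qquad\text{on }J_s .
\end{equation}
In particular $J_0\subset E_j$ and $J_1\subset E_k$.

\emph{Step 2: if $r<s<t$, some segment from $J_r$ to $J_t$ meets $J_s$.} The
open set $V=\{h_r>0\}\cap\{h_t<0\}$ contains $\Gamma_s$, by (\ref{ratio}). It
lies in $\{\eta\le\im z\le1-\eta\}$, so its boundary is contained in
$\Gamma_r\cup\Gamma_t$. The Maximum Principle, applied to affine functions of
$F$, gives $F(V)\subset\conv(J_r\cup J_t)$. This convex hull is the union of
the segments from $J_r$ to $J_t$.

\emph{Step 3: one line meets all the $J_s$.} By (\ref{ratio}) with $s=0,1$, the
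functions $\alpha$ and $\beta$ are linearly independent. Complete them to a
basis $\alpha,\beta,\gamma$ of the real affine functions on the plane. Put
$\tau=\gamma/(\alpha+\beta)$ and
\begin{align*}
\Lambda_s&=\{(a,b)\in\R^2:\ \gamma-a\alpha-b\beta
\text{ vanishes somewhere on }J_s\}\\
&=\{(a,b)\in\R^2:\ as+b(1-s)\in\tau(J_s)\}.
\end{align*}
These sets are closed and convex, and $\Lambda_0\cap\Lambda_1$ is compact.
Given $r<s<t$, take $w_r\in J_r$ and $w_t\in J_t$ such that $[w_r,w_t]$ meets
$J_s$. Since $r\ne t$, we can choose $(a,b)$ so that $\gamma-a\alpha-b\beta$
vanishes at $w_r$ and $w_t$, and then
$(a,b)\in\Lambda_r\cap\Lambda_s\cap\Lambda_t$. By Helly's theorem all the
$\Lambda_s$ have a common point. It defines a line $L$ which contains a point
$p_s\in J_s$ for each $s\in[0,1]$.

Finally let $w\in[p_0,p_1]$. Then $\alpha(w)$ and $\beta(w)$ are nonnegative
and not both zero, so $(1-s)\alpha-s\beta$ vanishes at $w$ for some
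$s\in[0,1]$. This affine function does not vanish at both $p_0$ and $p_1$, so
it has only one zero on $L$. Therefore $w=p_s\in E$. Thus $[p_0,p_1]\subset E$
joins $E_j$ to $E_k$, contrary to (\ref{nochord}).
\end{proof}

\section{The branching method and consequences}\label{sec:4}

For $z\in\HH$ and $T>1$ we use the half-discs
$$
Q(z,T)=\HH\cap D(\re z,\,T\im z).
$$
The first lemma says that a point which is mapped deep inside $P$ has two
descendants which are mapped at least half as deep.

\begin{lemma}\label{lem:branch}
There are an integer $n\ge7$ and $c\in(0,1)$, depending only on $P$, $E$ and
$d$, with the following property. If $F:\HH\to E$ is harmonic and
$\delta(F(z))\ge2d$, then there are $w_1,w_2\in\HH$ such that
\begin{enumerate}[i)]
\item $\delta(F(w_1))>d$ and $\delta(F(w_2))>d$;
\item $Q(w_1,n^2)$ and $Q(w_2,n^2)$ are disjoint subsets of $Q(z,n)$;
\item $\im w_1\ge c\im z$ and $\im w_2\ge c\im z$.
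\end{enumerate}
\end{lemma}

\begin{proof}
By translation and dilation it is enough to consider $z=i$. Suppose that the
lemma is false. Fix $n\ge7$, take a counterexample for each $c=1/m$, and pass
to a locally uniform limit along a subsequence. We obtain a harmonic map
$F_n:\HH\to E$ with $\delta(F_n(i))\ge2d$ for which no pair $w_1,w_2$ satisfies
i) and ii). Indeed, such a pair would satisfy i), ii) and iii) for the $m$-th
counterexample, for large $m$ in the subsequence.

It follows that the set $\{\delta(F_n)>d\}$ has at most one limit point $x_n$
in $(-n,n)$. If it has none, put $x_n=0$. Every other point of $(-n,n)$ is the
centre of a half-disc in which $\delta(F_n)\le d$. By connectedness, $F_n$ maps
this half-disc into just one of the disjoint compact sets
$E\cap\{\ell_j\le d\}$. The index is locally constant, so it has a single value
$j_n$ on $(-n,x_n)$ and a single value $k_n$ on $(x_n,n)$.

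Along a subsequence, $j_n=j$, $k_n=k$, $x_n\to x\in[-\infty,\infty]$, and the
boundary values of $F_n$ converge weak$^*$ in $L^\infty(\R)$. Then $F_n$
converges pointwise in $\HH$ to the Poisson integral $F$ of the limit. So $F$
maps $\HH$ into $E$, satisfies the hypotheses of Lemma \ref{lem:strip}, and has
$\delta(F(i))\ge2d$. This is a contradiction.
\end{proof}

The second lemma recovers the lost depth, while controlling an auxiliary
function $\psi$. We write $e(Q)=\int_Q|\nabla\psi|^2\,dA$.

\begin{lemma}\label{lem:return}
Let $F:\overline\HH\to E$ and $\psi:\overline\HH\to\R$ be continuous, and
harmonic in $\HH$, with $e(\HH)<\infty$. Let $Z\subset\R$ be a closed set with
$F(\R\setminus Z)\subset\partial P$, and put
$$
Y=Z\cup\{z\in\overline\HH:\delta(F(z))\ge2d\}.
$$
If $w\in\HH$, $\delta(F(w))>d$ and $Q=Q(w,6)$, then there is
$z\in Y\cap\overline Q$ with $|\psi(z)-\psi(w)|^2\le e(Q)$.
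\end{lemma}

\begin{proof}
We may assume that $w\notin Y$. Let $\omega$ be the harmonic measure in $Q$ of
the circular part of $\partial Q$. Then
$\omega(w)=\frac4\pi\arctan\frac16<\frac14$. Let $m$ be the harmonic function
in $Q$ with boundary values $(\psi-\psi(w))^2$. By subharmonicity,
$m\ge(\psi-\psi(w))^2$ in $\overline Q$. Mapping $Q$ conformally onto $\D$ with
$w\mapsto0$ and using Parseval's identity, we get $m(w)\le e(Q)/(2\pi)$.

Let $\lambda>0$ be any number such that $(\psi-\psi(w))^2\ge\lambda$ on the
compact, possibly empty, set $Y\cap\overline Q$. In $Q\setminus Y$ the function
$\delta(F)/(2d)$ is less than $1$. It is also harmonic there: the $E_j$ are
disjoint, so $\delta(F)$ coincides locally with one of the $\ell_j(F)$. It
vanishes on $\R\setminus Z$, while $\omega=1$ on the circular arc and
$m/\lambda\ge1$ on $Y\cap\overline Q$. By the Maximum Principle,
$$
\frac{\delta(F)}{2d}\le\omega+\frac m\lambda\qquad\text{in }Q\setminus Y .
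$$
Evaluating at $w$ gives $\lambda\le4m(w)\le e(Q)$. Hence $Y\cap\overline Q$ is
nonempty, and the minimum of $(\psi-\psi(w))^2$ on it is at most $e(Q)$.
\end{proof}

Alternating the two lemmas we obtain the main estimate. It is a lower bound, in
dual form, for the logarithmic capacity of $Z$.

\begin{prop}\label{prop:cap}
There is $C_0=C_0(P,E,d)$ with the following property. Let $F:\overline\D\to E$
and $\psi:\overline\D\to\R$ be continuous, and harmonic in $\D$, with
$\delta(F(0))\ge2d$ and $\nabla\psi\in L^2(\D)$. If $Z\subset\partial\D$ is
closed and $F(\partial\D\setminus Z)\subset\partial P$, then there is
$\zeta\in Z$ such that
$$
|\psi(\zeta)-\psi(0)|^2\le C_0\int_\D|\nabla\psi|^2\,dA .
$$
\end{prop}

\begin{proof}
Transfer everything to $\HH$ by a M\"obius map sending $0$ to $z_0=i$. Suppose
that $z_k\in\HH$ has been chosen with $\delta(F(z_k))\ge2d$, and put
$Q_k=Q(z_k,n)$. One of the two points given by Lemma \ref{lem:branch}, say $w$,
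satisfies
$$
e(Q(w,n^2))\le\tfrac12\,e(Q_k).
$$
The convex set $Q_k$ contains the discs of radius $c\im z_k$ centred at $z_k$
and at $w$, hence those centred at all points of $[z_k,w]$. On this segment the
mean value property gives $|\nabla\psi|\le e(Q_k)^{1/2}/(c\im z_k)$. Therefore
$$
|\psi(w)-\psi(z_k)|\le\frac{2n}{c}\,e(Q_k)^{1/2}.
$$
Let $z_{k+1}\in Y\cap\overline{Q(w,6)}$ be given by Lemma \ref{lem:return}.
Then
\begin{equation}\label{step}
|\psi(z_{k+1})-\psi(z_k)|\le\Big(1+\frac{2n}{c}\Big)\,e(Q_k)^{1/2}.
\end{equation}
If $z_{k+1}$ is real then it belongs to $Z$, and we stop with $\zeta=z_{k+1}$.
Otherwise $\delta(F(z_{k+1}))\ge2d$ and we continue. Since $6(n+1)\le n^2$, we
have $Q_{k+1}\subset Q(w,n^2)\subset Q_k$. Thus
$$
e(Q_{k+1})\le\tfrac12\,e(Q_k),\qquad
\im z_{k+1}\le6\im w\le\tfrac6n\im z_k .
$$
If the process never stops, the nested half-discs $Q_k$ shrink to a point
$\zeta\in\R$. By continuity $\delta(F(\zeta))\ge2d$, so $\zeta\in Z$. In both
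cases the result follows by adding the inequalities (\ref{step}), because
$e(Q_k)\le2^{-k}e(\HH)$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:5}

Take $P$ from Proposition \ref{prop:polygon} and put $E=P\setminus U$. Choose
$d$ so small that (\ref{nochord}) holds and $\delta>2d$ on $\conv K$.

\medskip
\noindent\emph{Proof of b).} We shall only use that $\delta(f(0))\ge2d$.
Decreasing $R$ slightly, we may assume that $f$ is harmonic and omits $U$ in a
neighbourhood of $\overline D(0,R)$. Let $W$ be the component of
$D(0,R)\cap f^{-1}(\inte P)$ containing $0$. It is simply connected, by the
Minimum Principle for the functions $\ell_j(f)$. Its boundary is a continuum in
the finite graph formed by the circle $|z|=R$ and the zero sets of these
functions in $\overline D(0,R)$, so it is locally connected. Hence a conformal
map $\varphi:\D\to W$ with $\varphi(0)=0$ extends continuously to $\overline\D$
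(\cite[Theorem 2.1]{P2}). Put
$$
F=f\circ\varphi,\qquad Z=\{\zeta\in\partial\D:|\varphi(\zeta)|=R\},\qquad
a=|\varphi'(0)|\le R .
$$
Then $F(\overline\D)\subset E$ and $F(\partial\D\setminus Z)\subset\partial P$.

The rest is a version of the classical bound for the capacity of the set where
a conformal map is large (see \cite{P1}). Let $h(z)=\log(\varphi(z)/z)$ and
$\psi=\re h$. Then $\psi$ is continuous on $\overline\D$, $\psi(0)=\log a$, and
$\psi=\log R$ on $Z$. The functions $1/z$ and $h'$ are orthogonal on circles
centred at $0$, and $\varphi$ is injective. So, as $\varepsilon\to0$,
\begin{align*}
2\pi\log\frac1\varepsilon+\int_{\varepsilon<|z|<1}|h'|^2\,dA
&=\int_{\varepsilon<|z|<1}\Big|\frac{\varphi'}{\varphi}\Big|^2dA\\
&=\int_{\varphi(\{\varepsilon<|z|<1\})}\frac{dA(w)}{|w|^2}
\le2\pi\log\frac{R}{a\varepsilon}+o(1).
\end{align*}
Thus $\int_\D|\nabla\psi|^2\,dA\le2\pi\log(R/a)$. Proposition \ref{prop:cap}
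gives $(\log(R/a))^2\le2\pi C_0\log(R/a)$, that is, $a\ge e^{-2\pi C_0}R$.
Since $F$ takes values in $P$, the quantity $|\nabla F(0)|=a|\nabla f(0)|$ is
at most an absolute constant times $\diam P$. This proves b).

\medskip
\noindent\emph{Proof of a).} Suppose that an entire harmonic map $f$ omits $U$
and that $f(z_0)\in\conv K$. Then $\delta(f(z))\ge2d$ for all $z$ near $z_0$.
Applying the estimate just proved in $D(z,R)$ and letting $R\to\infty$, we get
$\nabla f=0$ near $z_0$. So $f$ is constant. For the second assertion, let
$K\subset\inte\Om_f$ be non-separable and apply the first one to
$K_\varepsilon$ with $\varepsilon$ small. It shows that $\Om_f$ contains
$\conv K_\varepsilon$, which is a neighbourhood of $\conv K$.

\medskip
\noindent\emph{Proof of c).} Fix $L>4\pi C_0$. For large $n$ we have
$\delta(f(z_n))\ge2d$, and $f$ is harmonic near the closure of the annulus
$B_n=\{e^{-L}|z_n|<|z|<e^L|z_n|\}$. Let $W_n$ be the component of
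$B_n\cap f^{-1}(\inte P)$ containing $z_n$. We claim that $W_n$ contains a
Jordan curve surrounding the origin.

If not, $W_n$ is simply connected by the Minimum Principle. As before, a
conformal map $\varphi:\D\to W_n$ with $\varphi(0)=z_n$ is continuous on
$\overline\D$. Apply Proposition \ref{prop:cap} with $F=f\circ\varphi$,
$Z=\varphi^{-1}(\partial B_n)$ and $\psi=\log|\varphi|$. It gives
$$
L^2\le C_0\int_{W_n}\frac{dA(z)}{|z|^2}\le4\pi C_0L,
$$
which contradicts the choice of $L$ and proves the claim.

So $f$ takes values in $P$ on a sequence of Jordan curves which surround the
origin and tend to infinity. By the Maximum Principle $f$ is bounded near
$\infty$. The singularity is therefore removable, and $f(z)\to w$. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec:6}

We use the approximation theorems of Runge and Mergelyan (see \cite{G}). A
holomorphic map $g=(g_1,g_2)$ into $\C^2$ defines the harmonic map
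$\re g=\re g_1+i\re g_2$. Every harmonic map on a simply connected domain has
this form.

\begin{defn}
A domain $\Omega\subset\C$ is \emph{flexible} if, for each $R>1$, every
harmonic map $f:\D\to\Omega$ is a locally uniform limit in $\D$ of harmonic
maps $D(0,R)\to\Omega$.
\end{defn}

Flexibility is preserved by invertible real affine maps. In checking it we may
replace $f(z)$ by $f(\lambda z)$, $\lambda<1$, and so assume that $f$ is
harmonic near $\overline\D$ with $f(\overline\D)\subset\Omega$. It follows that
the union of a family of flexible domains, directed by inclusion, is flexible.

\begin{lemma}\label{lem:runge}
Let $\Omega$ be flexible.
\begin{enumerate}[a)]
\item If $Y$ is a compact set with connected complement, every harmonic map $f$
from a neighbourhood of $Y$ to $\Omega$ is a uniform limit on $Y$ of harmonic
maps $\C\to\Omega$.
\item $\Omega$ is the range of an entire harmonic map.
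\end{enumerate}
\end{lemma}

\begin{proof}
a) Consider first a map $f:\D\to\Omega$. Choose successively harmonic maps
$f_n:D(0,n+1)\to\Omega$, with $f_1$ close to $f$ on a given compact subset of
$\D$, and $|f_{n+1}-f_n|<2^{-n}\varepsilon_n$ on $\overline D(0,n)$. Here the
$\varepsilon_n$ are small and decreasing, and
$\varepsilon_n<\dist(f_n(\overline D(0,n)),\C\setminus\Omega)$. The limit is a
harmonic map $\C\to\Omega$ which approximates $f$.

In general, $Y$ lies in a finite union of disjoint, smoothly bounded, closed
Jordan domains near which $f=\re g$ and $f$ has values in $\Omega$. Join them
by arcs to form a connected compact set $Y'$ with connected complement. Since
$\Omega$ is connected, $g$ extends continuously to $Y'$ with $\re g\in\Omega$.
By Mergelyan's theorem we may assume that $g$ is a polynomial map. Then $\re g$
maps some bounded simply connected domain $V\supset Y'$ into $\Omega$. Let
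$\phi:V\to\D$ be conformal. Approximate $\re g\circ\phi^{-1}$ by a harmonic map
$H:\C\to\Omega$, and then approximate $\phi$ on $Y$ by a polynomial $p$. The
map $H\circ p$ has the required properties.

b) Cover $\Omega$ by discs $D(w_n,r_n)$, $n\ge1$, with
$\overline D(w_n,2r_n)\subset\Omega$. Put $\Delta_n=\overline D(4n,1)$ and
$a_n(z)=w_n+2r_n(z-4n)$. Starting from a constant map, use a) to choose
harmonic maps $f_n:\C\to\Omega$ which are close to $f_{n-1}$ on
$\overline D(0,4n-2)$ and satisfy $|f_n-a_n|<r_n/2$ on $\Delta_n$. If the
successive errors are small enough, as in a), the limit $f$ maps $\C$ into
$\Omega$ and satisfies $|f-a_n|<r_n$ on $\Delta_n$ for all $n$. The curve
$f(\partial\Delta_n)$ then winds once around each point of $D(w_n,r_n)$. So
this disc lies in $f(\Delta_n)$.
\end{proof}

Our starting domain is a neighbourhood of two lines. The idea of modifying one
coordinate in each sector comes from the construction of proper harmonic maps
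by Alarc\'on and L\'opez \cite{AL}.

\begin{lemma}\label{lem:cross}
For $t>0$, the cross $\Omega=\{\min(|u|,|v|)<t\}$ is flexible.
\end{lemma}

\begin{proof}
Let $f=\re g$ map a neighbourhood of $\overline\D$ into $\Omega$. Divide
$\partial\D$ into closed arcs $I_1,\dots,I_N$, $N\ge2$, such that
$|\re g_{\nu(k)}|<t$ on $I_k$ for some $\nu(k)\in\{1,2\}$. Let
$T_k=\{r\zeta:\zeta\in I_k,\ 1\le r\le R\}$, and let $Y$ be the union of
$\overline\D$ and the radial sides of the $T_k$. Extend $g$ continuously from
$\overline\D$ to $Y$, as a constant on each radial side. By Mergelyan's theorem
we may then assume that $g$ is a polynomial map with
$\re g(\overline\D)\subset\Omega$ and $|\re g_{\nu(k)}|<t$ on $T_k\cap Y$.

Choose closed polar rectangles $T_k'\subset T_k\setminus Y$ so large that
$|\re g_{\nu(k)}|<t$ on the closure of $T_k\setminus T_k'$. For $\nu=1,2$ the
compact sets
$$
\overline\D\cup\bigcup_{\nu(k)=\nu}T_k\qquad\text{and}\qquad
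\bigcup_{\nu(k)\ne\nu}T_k'
$$
are disjoint and their union has connected complement. Runge's theorem gives a
polynomial $p_\nu$ which is close to $g_\nu$ on the first set and close to $0$
on the second. Then $|\re p_{\nu(k)}|<t$ on $T_k\setminus T_k'$, and the other
coordinate is small on $T_k'$. So $\re(p_1,p_2)$ maps $\overline D(0,R)$ into
$\Omega$ and approximates $f$.
\end{proof}

A \emph{bridge} for a domain $\Omega$ is an open rectangle with two opposite
closed sides in $\Omega$, or an open half-strip with its closed base in
$\Omega$. We call these sides, or this base, the \emph{ends} of the bridge. The
next lemma is the main step. Its proof combines a lamination, as in convex
integration, with an additive gluing of the kind usual in Oka theory.

\begin{lemma}\label{lem:bridge}
Let $\Omega$ be the union of an increasing sequence of flexible domains, each
at positive distance from $\C\setminus\Omega$. If $B$ is a bridge for $\Omega$,
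then $\Omega'=\Omega\cup B$ is flexible.
\end{lemma}

\begin{proof}
We may assume that $B=\{|u|<1,\ 0<v<b\}$, where $b=1$ or $b=\infty$, and that
its ends are horizontal. Let $f=u+iv$ map a neighbourhood of $\overline\D$
harmonically into $\Omega'$, and fix $0<r<1<R$.

\emph{Step 1: there are a harmonic map $f_1:\D\to\Omega'$, as close as we wish
to $f$ on $\overline D(0,r)$, and a finite nonempty set $Z\subset\partial\D$,
such that $f_1$ extends continuously to $\overline\D\setminus Z$ and
$f_1(\partial\D\setminus Z)\subset\Omega$.}

The compact set $\{\zeta\in\partial\D:f(\zeta)\notin\Omega\}$ is mapped into
$B$. Cover it by a finite union $I$ of closed arcs with $f(I)\subset B$, and
divide $I$ into finitely many arcs of length less than $1/n$. On each of these
arcs we modify $v$ without changing its integral. If $b=1$, we replace it by a
function equal to $1$ on a subarc and to $0$ on the rest. If $b=\infty$, we
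replace it by a positive point mass. Outside $I$ we keep $v$. Let $v_n$ be the
Poisson integral of the new data. Except at finitely many points, $u+iv_n$ is
continuous up to $\partial\D$, and its boundary values lie in
$f(\partial\D\setminus I)$ or on the ends of $B$. So they lie in $\Omega$.

It remains to check that $u+iv_n$ maps $\D$ into $\Omega'$ for large $n$.
Choose $\eta>0$ such that $B_\eta=\{|u|<1,\ -\eta<v<b+\eta\}\subset\Omega'$.
The function $v_n$ is bounded below by the Poisson integral of $\min(v,0)$,
which is continuous on $\overline\D$ and equals $0$ on $I$. If $b=1$, it is
bounded above by the Poisson integral of $\max(v,1)$, which equals $1$ on $I$.
Hence there is an open neighbourhood $N$ of $I$, independent of $n$ and
disjoint from $\overline D(0,r)$, such that $u+iv_n$ maps $\D\cap N$ into
$B_\eta$. The measures on $I$ representing $v_n-v$ are bounded and have
integral zero on each small arc, and the Poisson kernels of the points of
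$\D\setminus N$ are equicontinuous on $I$. So $v_n\to v$ uniformly on
$\D\setminus N$. Since $f(\overline\D)$ is a compact subset of $\Omega'$, we
can take $f_1=u+iv_n$ with $n$ large.

\emph{Step 2: we send $Z$ to infinity.} For small $\varepsilon>0$ put
$$
\varphi(z)=z\prod_{\zeta\in Z}(1-z/\zeta)^{-\varepsilon},\qquad z\in\D .
$$
Since $\re(z\varphi'/\varphi)>1-\varepsilon\,\#Z/2>0$, the map $\varphi$ is
univalent. Also $\varphi(z)\to\infty$ as $z\to Z$, so $S=\varphi(\D)$ is
unbounded. As $\varepsilon\to0$, $\varphi$ tends to the identity locally
uniformly. Fix $\varepsilon$ so small that $\overline D(0,r)\subset S$ and
$f_2=f_1\circ\varphi^{-1}:S\to\Omega'$ is close to $f$ on $\overline D(0,r)$.
The set
$$
M=\{z\in S:\ |z|\le R+2,\ f_2(z)\notin\Omega\}
$$
is a compact subset of $S$. Indeed, $\varphi^{-1}(M)$ cannot accumulate on $Z$
because $M$ is bounded, and it cannot accumulate on $\partial\D\setminus Z$ by
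Step 1.

\emph{Step 3: gluing.} Write $S_\rho=\varphi(D(0,\rho))$. Choose
$\rho<\sigma<1$ such that $S_\rho$ contains $M\cup\overline D(0,r)$ and is not
contained in $\overline D(0,R+2)$. Put
$$
Y=(\overline{S_\sigma}\setminus S_\rho)\cap\overline D(0,R+2).
$$
The complement of $Y$ is the union of the connected sets $S_\rho$,
$\C\setminus\overline{S_\sigma}$ and $\{|z|>R+2\}$. The first two meet the
third, so $\C\setminus Y$ is connected. The compact set $f_2(Y)$ lies in
$\Omega$, hence in a flexible domain $\Omega_0$ with
$\dist(\Omega_0,\C\setminus\Omega)>0$. Fix a smooth function $\chi:\C\to[0,1]$
with compact support in $S_\sigma$ and equal to $1$ near $\overline{S_\rho}$.

Given $\tau>0$, Lemma \ref{lem:runge} provides a harmonic map
$H:\C\to\Omega_0$ with $|H-f_2|<\tau$ on $Y$. Put $k=H+\chi(f_2-H)$. In
$\overline D(0,R+1)$, the derivatives of $\chi$ vanish outside a fixed compact
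subset of $\inte Y$. By interior estimates for $f_2-H$ we get
$|\Delta k|\le C\tau$ in $D(0,R+1)$, with $C$ independent of $\tau$ and $H$.
Therefore
$$
f_3(z)=k(z)-\frac1{2\pi}\int_{D(0,R+1)}\log|z-w|\,\Delta k(w)\,dA(w)
$$
is harmonic in $D(0,R+1)$ and satisfies $|f_3-k|\le C'\tau$ there.

On $D(0,R)\cap\overline{S_\sigma}$ we have $|f_3-f_2|\le(C'+1)\tau$, and
$f_2(\overline{S_\sigma})$ is a fixed compact subset of $\Omega'$. On the rest
of $D(0,R)$ we have $|f_3-H|\le C'\tau$, and $H$ takes values in $\Omega_0$. So
for small $\tau$ the map $f_3$ sends $D(0,R)$ into $\Omega'$ and is close to
$f$ on $\overline D(0,r)$.
\end{proof}

\begin{prop}\label{prop:span}
An open set $\Omega$ which is spanned by two lines is a flexible domain. In
particular it is the range of an entire harmonic map.
\end{prop}

\begin{proof}
We may assume that the lines are the axes. Call a domain \emph{admissible} if
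it is obtained from a cross $\{\min(|u|,|v|)<t\}$ by attaching finitely many
bridges, one after another.

Given an admissible domain $\Omega^*$, contract the cross about the origin, and
each bridge about one of its points, by a factor $\lambda<1$. The resulting
sets $\Omega^*_\lambda$ increase to $\Omega^*$ as $\lambda\uparrow1$, and each
is at positive distance from $\C\setminus\Omega^*$. The ends of each bridge
have a compact neighbourhood in the union of the preceding pieces. So for
$\lambda$ near $1$, $\Omega^*_\lambda$ is admissible with the same number of
bridges. By Lemmas \ref{lem:cross} and \ref{lem:bridge} and induction on this
number, all admissible domains are flexible.

Fix a cross contained in $\Omega$, and consider the admissible subdomains of
$\Omega$ built on it. The union of two of them is another one, so the union
$G'$ of all of them is flexible. Suppose that a segment or half-line is at
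positive distance from $\C\setminus\Omega$ and has its endpoints in $G'$. Then
a thin rectangle or half-strip around it lies in $\Omega$ and is a bridge for
one of these subdomains, so it is contained in $G'$. Since $\Omega$ is spanned
by the axes, $G'=\Omega$. The last assertion is Lemma \ref{lem:runge} b).
\end{proof}

Theorem \ref{thm2} now follows from Propositions \ref{prop:cut} and
\ref{prop:span} and Lemma \ref{lem:runge}. \qed

\begin{example}
Let $A$ be the union of the closed discs of radius $r<1/2$ centred at the
points of the lattice $\Z+e^{i\pi/3}\Z$. If $r>\sqrt3/4$, then Theorem
\ref{thm1} and Example \ref{ex:three} show that an entire harmonic map omitting
$A$ is constant. If $r<\sqrt3/4$, the lines midway between consecutive rows, in
the directions $1$ and $e^{i\pi/3}$, stay away from $A$. They cut the plane
into rhombi containing one disc each, and every point outside $A$ lies on a
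chord of its rhombus which misses the disc. So $\C\setminus A$ is spanned by
two of these lines, and $A=\Om_f$ for some entire harmonic map $f$.
\end{example}

\begin{proof}[Proof of Corollary \ref{cor1}]
a) If $w\in\widehat K$, no such map exists, by Theorem \ref{thm1}. Otherwise
$w\notin\widehat{K_\varepsilon}$ for some $\varepsilon>0$, by Proposition
\ref{prop:basic}, and we apply Theorem \ref{thm2} to
$A=\widehat{K_\varepsilon}$.

b) Let $V=\C\setminus E$. Suppose that $V$ is saturated, and exhaust it by
compact sets $K_n\subset\inte K_{n+1}$. Then
$K_n\subset\widehat{K_n}\subset V$, so the sets $\C\setminus\widehat{K_n}$
converge to $E$. They are ranges, by Theorem \ref{thm2}. Conversely, let
$\Ran_{f_n}\to E$ and let $K\subset V$ be non-separable. Choose $\varepsilon$
with $K_{2\varepsilon}\subset V$. For large $n$ the map $f_n$ omits
$K_{2\varepsilon}$, and hence omits $\conv K_\varepsilon$. So no point of
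$\conv K$ belongs to $E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $A=\bigcup A_j$. Under the stated conditions, a non-separable subset of $A$
meets only one $A_j$, which is convex. So $A$ is saturated and Theorem
\ref{thm2} applies.

Conversely, let $A=\Om_f$. Then $\inte A$ is saturated, so each $A_j$ is convex
by Proposition \ref{prop:basic}. Take two or more of the $A_j$, contract each
about an interior point by a factor $\lambda<1$, and let $K\subset\inte A$ be
the union of the contracted sets. Since $\conv K\not\subset A$, some line
separates $K$. Letting $\lambda\uparrow1$ we obtain a limit line which meets
none of the interiors of the chosen sets and has some of them on each side. It
touches at most two of them. If it touches two from opposite sides, rotate it
slightly about a point between the two contact segments. Otherwise translate it
slightly. The new line separates the union of the chosen sets.
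\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec:7}

The necessity of the conditions is Llorente's theorem. We begin by deducing it
from Theorem \ref{thm1}.

\begin{lemma}\label{lem:antipodal}
Let $\Ran\subset\C$ be an unbounded set such that $\Dir(\Ran)$ contains no pair
of antipodal points. Then there is a non-separable compact set $K$ with
$0\in\inte\conv K$ such that $\lambda K\cap\overline\Ran=\varnothing$ for all
large $\lambda$.
\end{lemma}

\begin{proof}
By compactness there is $\eta>0$ such that, for each $\xi\in\partial\D$, one of
$\pm\xi$ is at distance more than $\eta$ from $\Dir(\Ran)$. Put
$$
K^{t}=\{r\xi:\ t\le r\le1,\ \xi\in\partial\D,\ \dist(\xi,\Dir(\Ran))\ge\eta\}.
$$
Every line through $0$ meets the interior of $K^{1/2}$. Hence
$0\in\inte\conv K^{1/2}$, and there is $t\in(0,1/2)$ such that every line
meeting $\overline D(0,t)$ meets $K^{1/2}$. A line which misses $K=K^t$
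therefore misses the connected set $K^0$, so $K$ is non-separable. If
$\lambda K$ met $\overline\Ran$ for arbitrarily large $\lambda$, then $\Ran$
would have an asymptotic direction at distance at least $\eta$ from
$\Dir(\Ran)$, which is absurd.
\end{proof}

\noindent\emph{Necessity.} Let $f$ be nonconstant, so that $\Ran_f$ is
unbounded. If $\Dir(\Ran_f)$ had no antipodal points, Lemma \ref{lem:antipodal}
and Theorem \ref{thm1} would show that $f$ omits $\lambda\conv K$ for all large
$\lambda$. But these sets cover the plane.

Suppose next that $\Dir(\Ran_f)$ lies in a closed half circle, say the lower
one. For each small $\eta>0$, $f$ omits the part of the sector
$\eta<\arg w<\pi-\eta$ outside some disc. All these truncated sectors lie in
one component of $\inte\Om_f$. This component is convex and contains a
half-line in every upward direction, so it contains a half-plane $\{v>c\}$. By
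Liouville's theorem $v$ is constant. So $\Ran_f$ is a horizontal line and
$\Dir(\Ran_f)=\{-1,1\}$.

\medskip
\noindent\emph{Sufficiency.} We may assume that $\pm1\in\Dir$. If
$\Dir=\{-1,1\}$, take $f(z)=\re z$. Otherwise $\Dir$ meets both the upper and
the lower open half circle. Choose points $e^{i\theta_k}$, $k\in\Z$, forming a
dense subset of $\Dir\setminus\{-1,1\}$, with repetitions allowed, such that
$(-1)^k\sin\theta_k>0$. With $z=x+iy$, put $v=e^x\sin y=\re(-ie^z)$ and
$$
Y_k=\{k\pi<y<(k+1)\pi,\ |v|\ge1\},\qquad
Y=\{-1,-2,\dots\}\cup\bigcup_{k\in\Z}Y_k .
$$
The set $Y$ is closed. From a point $z\notin Y$ with $x\ge0$ we can go
vertically to the nearest line $y\in\pi\Z$ and then to the right. If $x<0$ we
can go vertically away from the real axis. These paths reach $\infty$ outside
$Y$ and stay in $\{w:|w|\ge|z|-\pi\}$. So the complement of $Y$ in the Riemann
sphere is connected, and locally connected at $\infty$. By Arakelyan's theorem
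\cite{G}, every function continuous on $Y$ and holomorphic in its interior is a
uniform limit on $Y$ of entire functions. Hence there is an entire function $g$
with
$$
|g(z)+ie^z\cot\theta_k|\le1\quad(z\in Y_k),\qquad
|g(-m)-(-1)^mm|\le1\quad(m=1,2,\dots).
$$

Let $f=\re g+iv$. On $Y_k$ we have
$$
\Big|f-\frac{v}{\sin\theta_k}\,e^{i\theta_k}\Big|\le1,
$$
and $v/\sin\theta_k$ is positive and unbounded there. Outside $\bigcup Y_k$ we
have $|v|<1$. Thus $\Ran_f$ lies within distance $1$ of the closed cone
$\{r\xi:r\ge0,\ \xi\in\Dir\}$, so $\Dir(\Ran_f)\subset\Dir$. The closed set
$\Dir(\Ran_f)$ contains every $e^{i\theta_k}$, and the values $f(-m)$ show that
it contains $\pm1$. Therefore $\Dir(\Ran_f)=\Dir$. \qed

\medskip
We finish by showing that Theorem \ref{thm1} depends on the source being
two-dimensional.

\begin{example}\label{ex:R3}
The closed set $\Ran=\{\log|z|+i\log|z-1|:z\ne0,1\}$ contains $0$, and its
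asymptotic directions are $-1$, $-i$ and $e^{i\pi/4}$. By Lemma
\ref{lem:antipodal} there is a non-separable set $K$ with $0\in\inte\conv K$
which has a compact neighbourhood $N$ disjoint from $\Ran$.

We use the theorem of Gauthier, Goldstein and Ow \cite{GGO}: if the complement
of a closed set $Y\subset\R^3$ in $\R^3\cup\{\infty\}$ is connected and locally
connected, then functions harmonic near $Y$ are uniform limits on $Y$ of entire
harmonic functions. Write points of $\R^3$ as $(z,t)\in\C\times\R$. For small
$\varepsilon$ we obtain a harmonic function $u$ in $\R^3$ such that
\begin{align*}
\big|u-\log|z|\big|&<\varepsilon
&&\text{if } |z|\ge\varepsilon^2\text{ and }|z-1|\ge\varepsilon,\\
|u-\log\varepsilon|&<\varepsilon &&\text{if } |z-1|\le\varepsilon^2 .
\end{align*}
Put $v(z,t)=u(1-z,t)$ and $f=u+iv$. Where $|z|\ge\varepsilon$ and
$|z-1|\ge\varepsilon$, the map $f$ is within $2\varepsilon$ of
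$\log|z|+i\log|z-1|$. Elsewhere $\min(u,v)<\log\varepsilon+\varepsilon$. So for
small $\varepsilon$ the nonconstant harmonic map $f:\R^3\to\C$ omits $N$,
although $f(e^{i\pi/3},0)\in\conv K$.
\end{example}

\end{document}
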